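\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\eps}{\varepsilon}

\title{A short proof that singular robustly chain transitive sets are singular volume partial hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonatti, D\'iaz and Pujals showed that robust transitivity forces a weak form of hyperbolicity on a diffeomorphism. Da Luz extended this to flows with singularities: $C^1$ open and densely, a robustly chain transitive class is singular volume partial hyperbolic.

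We give a short proof of her theorem. The reparametrized Jacobian of an extremal bundle is constant over each singularity, so one estimate on limits of periodic measures controls every invariant measure. Neither the Pliss lemma nor the extension theorem of Bonatti and da Luz is needed.
\end{abstract}

\section{Introduction}

\subsection{Setting and earlier work}

Recurrence that survives all $C^1$-small perturbations leaves a trace on the derivative. Ma\~n\'e \cite{Ma} established this on surfaces, and D\'iaz, Pujals and Ures \cite{DPU} in dimension three. The general result is due to Bonatti, D\'iaz and Pujals \cite{BDP}: a robustly transitive set of a diffeomorphism has a dominated splitting, and its finest dominated splitting contracts volume in the first bundle and expands volume in the last. The reason is that otherwise a perturbation would turn some periodic orbit into a sink or a source.

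For flows without singularities the analogous structures live on the normal bundle and concern the linear Poincar\'e flow \cite{Do,Vi,BGV}. That flow is undefined at the zeros of the vector field, and zeros do occur in robust classes, such as the Lorenz attractor or the attractor of Bonatti, Li and Yang \cite{BLY}. Morales, Pacifico and Pujals \cite{MPP} described robustly transitive singular sets in dimension three. Li, Gan and Wen \cite{LGW} extended the linear Poincar\'e flow to the projective tangent bundle, and Bonatti and da Luz \cite{BdL} showed how to rescale it near each singularity.

With these tools da Luz \cite{dL} carried the theorem of \cite{BDP} over to singular flows. Later related work includes a notion of singular domination that needs no blow-up \cite{CdLYZ} and results for flows far from tangencies \cite{WY}. We know of no other proof of da Luz's theorem.

\subsection{Singular volume partial hyperbolicity}

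A regular point $x$ of a vector field $X$ is replaced by the line $\RR X(x)$. Over the singularities one adds either the limits of directions of periodic orbits of nearby fields, or all the lines of a certain center space. This gives two compact sets of lines $\tL(X)\subset B(X)$.

Singular volume partial hyperbolicity asks for a dominated splitting of the normal bundle over these sets, with volume contracted in the first bundle and expanded in the last. Near certain singularities the normal volume is first multiplied by the speed of the flow. Definition~\ref{d.svph} gives the details.

\subsection{The main result}

Let $M$ be a closed Riemannian manifold of dimension $d$, and $\cX^1(M)$ the space of its $C^1$ vector fields.

\begin{theo}[da Luz]\label{t.main}
Let $U\subset M$ be compact and $\cU\subset\cX^1(M)$ be open. Suppose that for every $X\in\cU$ the maximal invariant set $C_X$ in $U$ is a chain recurrence class contained in the interior of $U$. Then for every $X$ in an open and dense subset of $\cU$, either $C_X$ is a single hyperbolic singularity or periodic orbit, or $X$ is singular volume partial hyperbolic over $B(X)$ and over $\tL(X)$.
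\end{theo}

Every robustly chain transitive class has neighborhoods $U$ and $\cU$ as in the hypothesis. In the first alternative the conclusion is vacuous for a singularity and obvious for a periodic saddle, while periodic sinks and sources have to be excluded.

The introduction of \cite{dL} announces the theorem without the words ``open and dense''. What is proved there, and identified there with the announced theorem, is the open and dense statement over $B(X)$; see the corollaries in its last section. Theorem~\ref{t.main} contains that statement. We claim nothing about the remaining nowhere dense set. It includes the fields with a non-hyperbolic singularity in $U$, for which the definition has no meaning.

The proof is organized around the set $\cM$ of limits of periodic measures of nearby fields. Let $f$ be the logarithm of the reparametrized Jacobian of the first bundle.
\begin{enumerate}
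\item Every measure in $\cM$ gives $f$ a negative integral, since no source can be created (Section~\ref{s.per}).
\item A homoclinic loop puts a measure of $\cM$ over each singularity. The same loop locates the center space, which shows that $f$ is constant over the singularity (Section~\ref{s.sing}).
\item Every other ergodic measure belongs to $\cM$, by the ergodic closing lemma (Section~\ref{s.proof}).
\end{enumerate}

In \cite{dL} the volume at a singularity is controlled by two applications of the Pliss lemma and by a lemma on center spaces imported from \cite{BdL}. The structure is obtained over $\tL(X)$ and then moved to $B(X)$ by the extension theorem of \cite{BdL}. Step 2 replaces all of this. Apart from textbook hyperbolic theory, we quote only the general perturbation results of Section~\ref{ss.classic}, and no result of \cite{dL} or \cite{BdL}.

Most individual ingredients have precedents. Steps 1 and 3 follow the scheme of \cite{Ma,BDP}, and the periodic orbits of Lemma~\ref{l.dense} are used as in \cite{ABC,BB}. Unfolding a loop at a linearized singularity goes back to \cite{MPP,LGW}. Lemma~\ref{l.center} is an argument of \cite{LGW}, close to the form it takes in \cite{CdLYZ}. Lemma~\ref{l.usc} is due to \cite{BdL}. Loops and the determinant identity \eqref{e.det} also appear in \cite{dL}. Our contribution is the shorter route through these ideas.

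\section{Definitions and preliminaries}

\subsection{Chain recurrence classes}

We write $\phi^t$ for the flow of $X$. An \emph{$\eps$-pseudo-orbit} is a sequence $x_0,\dots,x_k$, $k\ge1$, with $d(\phi^{t_j}x_j,x_{j+1})<\eps$ for some times $t_j\geq1$. Two points are \emph{chain related} if for every $\eps>0$ each is joined to the other by an $\eps$-pseudo-orbit. The points related to themselves form the chain recurrent set, and this relation divides it into compact connected \emph{chain recurrence classes}. A \emph{critical element} is a singularity or a periodic orbit. A class is \emph{trivial} if it is a critical element.

From now on $U$ and $\cU$ are as in Theorem~\ref{t.main}. The set $C_X$ depends upper semicontinuously on $X$. Since it is a class, it contains every homoclinic loop and every Hausdorff limit of periodic orbits that meets it.

\subsection{The extended linear Poincar\'e flow and domination}

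Let $\PP M$ be the space of lines $L\subset T_xM$, $x\in M$, with the flow $\phi^t_\PP$ induced by $D\phi^t$. The \emph{normal bundle} has fiber $\cN_L=T_xM/L$, with the quotient norm. The \emph{extended linear Poincar\'e flow} $\psi^t$ is the flow that $D\phi^t$ induces on $\cN$. Over the \emph{lift} $\RR X(x)$ of a regular point $x$ it is the usual linear Poincar\'e flow.

An invariant splitting $\cE\oplus\cF$ into nonzero bundles of constant dimension is \emph{dominated} if for some $T>0$
$$\|\psi^Tu\|\le\tfrac12\|\psi^Tv\|\qquad\text{for all unit vectors }u\in\cE_L,\ v\in\cF_L \text{ and all } L.$$
Its \emph{index} is $\dim\cE$. We use the following standard facts \cite[Appendix B]{BDV}.
\begin{itemize}
\item Dominated splittings are continuous and nested: if $\dim\cE\le\dim\cE'$, then $\cE\subset\cE'$ and $\cF\supset\cF'$. In particular the index determines the splitting.
\item Each invariant compact set has a \emph{finest} dominated splitting $\cN^s\oplus\dots\oplus\cN^u$, possibly with only one bundle. None of its bundles has a dominated splitting.
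\item Domination with uniform constants passes to Hausdorff limits.
\item A dominated splitting over a compact set persists, with nearby bundles, over nearby invariant sets of nearby fields.
\end{itemize}

\subsection{Classical perturbation results}\label{ss.classic}

\begin{theo}[Generic properties]\label{t.generic}
For $X$ in a residual subset of $\cX^1(M)$:
\begin{enumerate}
\item[(a)] the critical elements are hyperbolic (Kupka--Smale) and dense in the chain recurrent set \cite{BC};
\item[(b)] the class of a periodic orbit $\gamma$ is the closure of the transverse intersections of $W^s(\gamma)$ and $W^u(\gamma)$ \cite{BC};
\item[(c)] for each singularity $\sigma$, the set $\overline{W^u(\sigma)}$ is Lyapunov stable: forward orbits that start close enough to it stay in any prescribed neighborhood of it. The same holds for $\overline{W^s(\sigma)}$ and backward orbits \cite{CMP}.
\end{enumerate}
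\end{theo}

The paper \cite{BC} is written for diffeomorphisms. For its version for flows, on which \cite{dL} also relies, see \cite{GY} and \cite[Lemma 3.12]{GYZ}. Below, $D(z,\delta)$ denotes a ball.

\begin{theo}[Connecting lemma \cite{Ha,WX}]\label{t.connect}
Let $z$ be neither singular nor periodic for $X$, and let $\cV$ be a neighborhood of $X$. There are $R,T>1$ such that the following holds for all small $\delta>0$, with $\Delta=\bigcup_{0\le t\le T}D(\phi^tz,\delta)$. If $p,q\notin\Delta$, and the forward orbit of $p$ and the backward orbit of $q$ both meet $D(z,\delta/R)$, then $q$ is on the forward orbit of $p$ for some $Y\in\cV$ equal to $X$ outside $\Delta$.
\end{theo}

\begin{theo}[Ergodic closing lemma \cite{Ma,We}]\label{t.closing}
Let $\mu$ be an ergodic probability measure of $X$ that is not carried by a singularity. There are $Y_n\to X$ and periodic orbits $\gamma_n$ of $Y_n$ that converge to the support of $\mu$ and whose invariant probability measures converge to $\mu$.
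\end{theo}

\begin{theo}[{\cite{BGV}}]\label{t.bgv}
Given $k\geq1$, $K>1$ and $\eps>0$, there are integers $\ell$ and $p_0$ with the following property. Let $A_1,\dots,A_p$ be a periodic cocycle of $k$-dimensional Euclidean spaces, with $p\ge p_0$ and $\|A_j^{\pm1}\|\le K$, which has no splitting dominated in $\ell$ steps. Then there are $A'_j$ with $\|A'_j-A_j\|<\eps$ such that all eigenvalues of $A'_p\cdots A'_1$ have the same modulus.
\end{theo}

\begin{theo}[Franks' lemma for flows {\cite[Theorem A.1]{BGV}}]\label{t.franks}
For every neighborhood $\cV$ of $X$ there is $\eps>0$ with the following property. Cut a periodic orbit $\gamma$ of $X$ into arcs of duration between $1$ and $2$. Any linear maps $\eps$-close to the linear Poincar\'e maps of these arcs are the linear Poincar\'e maps of some $Y\in\cV$ equal to $X$ on $\gamma$.
\end{theo}

\section{The singular structure}

\subsection{Center spaces and the extended maximal invariant set}

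For a periodic orbit $\gamma$, let $\hat\gamma\subset\PP M$ be its lift and $\nu_\gamma$ the invariant probability measure on $\hat\gamma$. Consider all sequences of fields $Y_n\to X$ with periodic orbits $\gamma_n\subset U$, and set
$$\tL(X)=\{\lim L_n:\ L_n\in\hat\gamma_n\},\qquad \cM(X)=\{\lim\nu_{\gamma_n}\}.$$
Limits of measures are weak$^*$ limits. By a diagonal argument, both sets are compact and upper semicontinuous in $X$. The set $\tL(X)$ is invariant, and the measures in $\cM(X)$ are invariant and carried by $\tL(X)$.

Let $\sigma\in C_X$ be a hyperbolic singularity. The \emph{exponents} of $\sigma$ are the real parts of the eigenvalues of $DX(\sigma)$. The \emph{Lyapunov space} of an exponent is the sum of the corresponding generalized eigenspaces. A \emph{strong stable space} $V$ is the sum of the Lyapunov spaces with exponent less than some $\lambda<0$ that is not an exponent; we allow $V=\{0\}$. These spaces are nested. Each is tangent to a strong stable manifold $W(V)$, which consists of the points whose orbit approaches $\sigma$ like $O(e^{\lambda t})$.

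The space $V$ is \emph{escaping} if $W(V)\cap C_X=\{\sigma\}$. Let $E^{ss}_\sigma$ be the largest escaping strong stable space, and define $E^{uu}_\sigma$ by reversing time. The \emph{center space} $E^c_\sigma$ is the sum of the remaining Lyapunov spaces. When all singularities in $U$ are hyperbolic, the \emph{extended maximal invariant set} is the invariant set
$$B(X)=\{\RR X(x):\ x\in C_X\text{ regular}\}\ \cup\ \bigcup_{\sigma\in C_X}\PP E^c_\sigma .$$

\begin{lemm}\label{l.usc}
On the set of $X\in\cU$ whose singularities in $U$ are hyperbolic, $\dim E^{ss}_\sigma$ and $\dim E^{uu}_\sigma$ are lower semicontinuous. The set $B(X)$ is compact, is upper semicontinuous in $X$, and contains $\tL(X)$.
\end{lemm}

\begin{proof}
Let $Y_n\to X$. A compact fundamental domain of $W(E^{ss}_\sigma)$ misses $C_X$, so its continuation misses $C_{Y_n}$ for large $n$. Thus the continuation of $E^{ss}_\sigma$ is escaping, and so is that of $E^{uu}_\sigma$. This proves the first claim. It also shows that limits of lines in the center spaces of $Y_n$ lie in those of $X$.

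It remains to consider $L=\lim\RR Y_n(x_n)$, where the $x_n\in C_{Y_n}$ are regular and tend to a singularity $\sigma$, and to show that $L\subset E^c_\sigma$. If this fails then, up to reversing time, $L$ has a nonzero component in $E^{ss}_\sigma$.

Choose $\lambda<0$ separating the exponents of $E^{ss}_\sigma$ from the others. In a chart with an adapted norm there are a small closed ball $D$ about $\sigma$ and a cone about $E^{ss}_\sigma$ with the following property: along backward orbits in $D$ of any field close to $X$, the cone is preserved and its vectors grow at least like $e^{|\lambda t|}$. The backward orbit of $L$ enters the interior of this cone. After moving the $x_n$ backward by a fixed time, we may therefore assume that $Y_n(x_n)$ lies in the cone.

The speed now grows exponentially along the backward orbit of $x_n$ as long as it stays in $D$. So this orbit reaches $\partial D$, at a first point $z_n$, after a time $t_n\to\infty$, and
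$$\|Y_n(\phi^t_{Y_n}z_n)\|\le e^{\lambda t}\|Y_n(z_n)\|\qquad(0\le t\le t_n).$$
A limit point $z\in C_X\cap\partial D$ of the $z_n$ has its forward orbit in $D$, with speed $O(e^{\lambda t})$. Hence $z\in W(E^{ss}_\sigma)$, which is impossible because $E^{ss}_\sigma$ is escaping.
\end{proof}

\subsection{Reparametrizations}

Let $\chi\colon M\to[0,1]$ be smooth, equal to $1$ near $\sigma$, and supported in a small ball that contains no other singularity. For a line $L\subset T_xM$ spanned by a unit vector $u$, put
$$\theta(L)=\chi(x)\langle\nabla_uX,u\rangle+d\chi(X(x))\log\|X(x)\|,\qquad
h^t_\sigma(L)=\exp\int_0^t\theta(\phi^r_\PP L)\,dr .$$
The second term of $\theta$ is read as $0$ near the singularities. The cocycle $h^t_\sigma(L)$ is jointly continuous in $L$, $t$ and the vector field. Directly from the formula:
\begin{itemize}
\item over a regular point, $h^t_\sigma(\RR X(x))=\rho(\phi^tx)/\rho(x)$ with $\rho=\|X\|^{\chi}$;
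\item over $\sigma$, $h^t_\sigma(L)=\|D\phi^t|_L\|$;
\item over any other singularity, $h^t_\sigma=1$.
\end{itemize}
Up to a uniformly bounded factor, $h_\sigma$ is therefore the cocycle used in \cite{BdL,dL}, and it is independent of $\chi$ and of the metric.

\subsection{The definition}

\begin{defi}[\cite{dL}]\label{d.svph}
Suppose that the singularities of $X$ in $U$ are hyperbolic, and let $K$ be $B(X)$ or $\tL(X)$. Let $\cN^s\oplus\dots\oplus\cN^u$ be the finest dominated splitting over $K$, with $n_s=\dim\cN^s$ and $n_u=\dim\cN^u$. Set
$$S_{Ec}=\{\sigma\in C_X:\dim E^{ss}_\sigma<n_s\},\qquad h_{Ec}=\prod_{\sigma\in S_{Ec}}h_\sigma^{1/n_s},$$
$$S_{Fc}=\{\sigma\in C_X:\dim E^{uu}_\sigma<n_u\},\qquad h_{Fc}=\prod_{\sigma\in S_{Fc}}h_\sigma^{1/n_u}.$$
The field $X$ is \emph{singular volume partial hyperbolic over $K$} if the splitting has at least two bundles and, for some $T>0$,
\begin{equation}\label{e.vol}
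\big|\det\big(h^T_{Ec}\,\psi^T|_{\cN^s}\big)\big|<\tfrac12
\quad\text{and}\quad
\big|\det\big(h^{-T}_{Fc}\,\psi^{-T}|_{\cN^u}\big)\big|<\tfrac12
\quad\text{on }K.
\end{equation}
\end{defi}

The exponent $1/n_s$ is the one that multiplies the Jacobian by $h_\sigma$. It is the exponent used in the proofs of \cite{dL}, although the definition there prints $n_s$. The definition does not depend on the metric, and replacing $X$ by $-X$ exchanges the two inequalities.

\section{Analysis of the periodic orbits}\label{s.per}

\subsection{Limits of periodic orbits}

\begin{lemm}\label{l.baire}
For $X$ in a residual subset of $\cU$, the sets $\tL(X)$ and $\cM(X)$ are the closures of $\bigcup\hat\gamma$ and of $\{\nu_\gamma\}$, where $\gamma$ runs over the periodic orbits of $X$ itself in $C_X$.
\end{lemm}

\begin{proof}
Form these two closures using hyperbolic periodic orbits only. Such orbits persist and lie in the interior of $U$. So the closures are lower semicontinuous in $X$, and hence continuous at the points of a residual set. Any periodic orbit can be made hyperbolic by an arbitrarily small perturbation that does not change the field along it. At a point of continuity the closures therefore contain $\tL(X)$ and $\cM(X)$. The reverse inclusions are obvious.
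\end{proof}

Call $X\in\cU$ \emph{generic} if it satisfies Theorem~\ref{t.generic} and Lemma~\ref{l.baire}. \emph{Until Section~\ref{ss.open}, $X$ is generic and $C=C_X$ is not trivial.} These assumptions are symmetric under time reversal. We write $\tL$, $\cM$, $B$ for $\tL(X)$, $\cM(X)$, $B(X)$.

\begin{lemm}\label{l.dense}
The set $\tL$ contains the lift of every regular point of $C$, and $\cM\ne\emptyset$. For every $\nu\in\cM$ there are periodic orbits $\gamma_n\subset C$, with periods tending to infinity, such that $\nu_{\gamma_n}\to\nu$ and $\hat\gamma_n\to\tL$ in the Hausdorff topology.
\end{lemm}

\begin{proof}
Since $C$ is connected and not trivial, its regular points are dense in it. Each of them is a limit of periodic points, by Theorem~\ref{t.generic}(a). The orbits of these points accumulate only on $C$, so they eventually lie in $U$, and hence in $C$. This proves the first sentence.

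For the second, by Lemma~\ref{l.baire} and a diagonal argument we may assume that $\nu=\nu_\gamma$ with $\gamma\subset C$ periodic. Given $\eps>0$, Theorem~\ref{t.generic}(b) provides finitely many transverse homoclinic orbits of $\gamma$ whose lifts are $\eps$-dense in $\tL$. Together with $\gamma$ they form a hyperbolic set without singularities.

By shadowing, there are periodic orbits that follow a long fixed piece of each of these homoclinic orbits once, and then turn around $\gamma$ as many times as we please. They lie in $U$, their lifts are $2\eps$-dense in $\tL$, and their measures are as close to $\nu_\gamma$ as we please. Letting $\eps\to0$ gives the $\gamma_n$. Their periods tend to infinity because $\gamma_n\to C$ and $C$ is not trivial.
\end{proof}

\subsection{Volume on the extremal bundles}

Let $\cN^s\oplus\dots\oplus\cN^u$ be the finest dominated splitting over $\tL$. For the moment it may have a single bundle. Put
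$$J(L)=\log\big|\det\psi^1|_{\cN^s_L}\big|.$$

\begin{prop}\label{p.per}
We have $\int J\,d\nu<0$ for every $\nu\in\cM$. The finest dominated splitting has at least two bundles.
\end{prop}

\begin{proof}
Suppose that $\int J\,d\nu\ge0$, and take the orbits $\gamma_n$ of Lemma~\ref{l.dense}. The mean of the Lyapunov exponents of $\gamma_n$ in $\cN^s$ is $\frac1{n_s}\int J\,d\nu_{\gamma_n}\ge-o(1)$. By domination, the exponents in the other bundles are larger than this mean.

Cut $\gamma_n$ into arcs of equal duration between $1$ and $2$. The linear Poincar\'e maps of these arcs form a periodic cocycle, bounded independently of $n$. For fixed $\ell$ and large $n$, its restriction to $\cN^s$ has no splitting dominated in $\ell$ steps. Indeed, such splittings would spread along $\hat\gamma_n$ with uniform constants, and a subsequence would converge to a dominated splitting of $\cN^s$ over $\tL$.

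By Theorem~\ref{t.bgv}, a perturbation of size $o(1)$ of this restriction makes its exponents all equal. Their mean changes by $o(1)$, because it is computed from determinants. Leave the cocycle unchanged on the other bundles, whose sum makes an angle bounded below with $\cN^s$. We obtain a perturbation of size $o(1)$ of the whole cocycle with all exponents at least $-o(1)$. After multiplying each map by a suitable scalar $1+o(1)$, all the exponents are positive.

Theorem~\ref{t.franks} now gives $Y_n\to X$ for which $\gamma_n\subset U$ is a source. A source is a whole chain recurrence class, so $C_{Y_n}=\gamma_n$. But $C$ contains two distinct hyperbolic periodic orbits, and their continuations lie in $C_{Y_n}$ for large $n$. This contradiction proves the inequality.

The same inequality for $-X$ says that $\int\log|\det\psi^1|_{\cN^u}|\,d\nu>0$. Since $\cM\neq\emptyset$, it follows that $\cN^s\ne\cN^u$.
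\end{proof}

\section{Analysis of the singularities}\label{s.sing}

Choose the metric so that the Lyapunov spaces at each singularity of $X$ are orthogonal. Fix a singularity $\sigma\in C$. Write $A=DX(\sigma)$, let $E^s\oplus E^u$ be its hyperbolic splitting, and let $s=\dim E^s$.

The periodic orbits of Lemma~\ref{l.dense} converge to $C$. They pass arbitrarily close to $\sigma$, so Theorem~\ref{t.generic}(c) gives $C\subset\overline{W^u(\sigma)}$. They also leave a fixed small ball about $\sigma$, and the points where they enter it on their way to $\sigma$ accumulate on $W^s(\sigma)\cap C$. Hence $E^s$ is not escaping, that is,
\begin{equation}\label{e.noesc}
\dim E^{ss}_\sigma<s .
\end{equation}

\subsection{Periodic orbits near a homoclinic loop}

\begin{lemm}\label{l.loop}
Let $V$ be a strong stable space of $\sigma$ that is not escaping. Then $\cM$ contains a measure carried by $\PP T_\sigma M$, and $\tL$ contains a line $\RR(v+w)$ with unit vectors $v\in V$ and $w\in E^u$.
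\end{lemm}

\begin{proof}
\emph{Creating a loop.} Take $z\in W(V)\cap C$ with $z\ne\sigma$, and apply Theorem~\ref{t.connect} at $z$ with $q=\phi^{T+1}z$. For small $\delta$, the closure of the tube $\Delta$ misses $\sigma$ and the forward orbit of $q$. Since $z\in\overline{W^u(\sigma)}$, there is $p\in W^u(\sigma)$ whose forward orbit meets $D(z,\delta/R)$ and whose backward orbit misses $\Delta$.

We get a field $Y$, arbitrarily close to $X$ and equal to $X$ near $\sigma$, with an orbit $\Gamma\subset W_Y^u(\sigma)\cap W_Y(V)$. This loop lies in $C_Y$, hence in the interior of $U$. By upper semicontinuity of $\cM$ and $\tL$, it suffices to prove both conclusions for $Y$.

\emph{Passing by $\sigma$.} Work in a chart with $\sigma=0$, and take a small closed ball $D\subset U$ about $0$ that does not contain $\Gamma$. Choose points $a$ and $b$ of $\Gamma$ on the local manifolds $W_{loc}(V)$ and $W^u_{loc}$ respectively, both manifolds being taken in the interior of $D$. Let $\beta$ be a bump function equal to $1$ on the unit ball, and set
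$$Y_r(x)=Y(x)+\beta(x/r)\,\big(Ax-Y(x)\big).$$
Then $Y_r(x)=Ax$ for $|x|\le r$, and $Y_r\to Y$ in the $C^1$ topology as $r\to0$. Local invariant manifolds vary continuously, so those of $Y_r$ contain points $a_r\to a$ and $b_r\to b$.

Take $x_r\in V$ on the forward orbit of $a_r$ and $y_r\in E^u$ on the backward orbit of $b_r$, so close to $0$ that $|e^{tA}x_r|$ and $|e^{-tA}y_r|$ are less than $r/2$ for all $t\geq0$. For every $\tau>0$ the curve
$$c(t)=e^{tA}x_r+e^{(t-\tau)A}y_r,\qquad 0\le t\le\tau,$$
is an orbit segment of $Y_r$ in the ball of radius $r$. Its endpoints tend to $x_r$ and $y_r$ as $\tau\to\infty$. Prolong it backward and forward by the times needed to go from $a_r$ to $x_r$ and from $y_r$ to $b_r$, which do not depend on $\tau$. If $\tau=\tau(r)$ tends to infinity fast enough, we obtain an orbit segment in $D$ from a point $a'_r\to a$ to a point $b'_r\to b$, and the proportion of its time spent in the ball of radius $r$ tends to $1$.

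\emph{Closing up.} The arc of $\Gamma$ from $b$ to $a$ crosses a flow box disjoint from $D$. Perturbations in this fixed box move the end of the arc over a full neighborhood of $a$. So a perturbation of $Y_r$ in the box, whose $C^1$ size tends to $0$ with $r$, makes the orbit of $b'_r$ follow the arc and reach $a'_r$ in bounded time. This yields fields tending to $Y$ with periodic orbits $\gamma_r\subset U$ containing the curves $c$. Every limit of the measures $\nu_{\gamma_r}$ is carried by $\PP T_\sigma M$.

Finally, the velocity $\dot c(t)=Ae^{tA}x_r+Ae^{(t-\tau)A}y_r$ is the sum of a nonzero vector of $V$ and a nonzero vector of $E^u$. For large $\tau$ the first is the longer at $t=0$ and the shorter at $t=\tau$. At some time they have equal length, and a limit of the corresponding lines as $r\to0$ has the required form.
\end{proof}

\subsection{The center space and the dominated splitting}

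\begin{lemm}\label{l.center}
Let $\cE\oplus\cF$ be a dominated splitting of index $i$ over $\tL$.
\begin{itemize}
\item If $i<s$, then $E^{ss}_\sigma$ contains a strong stable space of dimension $i$.
\item If $i\ge s$, then $E^{uu}_\sigma$ contains a strong unstable space of dimension $d-1-i$.
\end{itemize}
\end{lemm}

\begin{proof}
The second item is the first one for $-X$, so assume $i<s$. By \eqref{e.noesc} there is a smallest strong stable space $V$ that is not escaping. Let $L=\RR(v+w)\in\tL$ be given by Lemma~\ref{l.loop}. Its $\alpha$-limit set lies in $\PP E^s$ and its $\omega$-limit set in $\PP E^u$.

For $L'\in\alpha(L)$, the splitting $\cN_{L'}=(E^s/L')\oplus E^u$ is dominated, of index $s-1\ge i$. Hence $E^u\subset\cF_{L'}$.

For $L'\in\omega(L)$, the splitting $\cN_{L'}=E^s\oplus(E^u/L')$ is dominated of index $s>i$, or has only its first term. Hence $\cE_{L'}\subset E^s$. On $E^s$ the flow $\psi^t$ is $e^{tA}$, and by domination the vectors of $\cE_{L'}$ have smaller growth rates than all other vectors of $E^s$. So $\cE_{L'}$ is a strong stable space $G$ of dimension $i$.

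Now let $\xi\in\cN_L$ be the nonzero class of $v$, which is also the class of $-w$. Then $\psi^t\xi$ is represented both by $e^{tA}v\in V$ and by $-e^{tA}w\in E^u$. As $t\to-\infty$, the second representative shows that the direction of $\psi^t\xi$ accumulates in $\cF$. If $\xi$ had a nonzero component in $\cE$, domination would bring this direction to $\cE$ instead. Thus $\xi\in\cF_L$.

As $t\to+\infty$, the first representative then shows that $V\cap\cF_{L'}\neq\{0\}$ for some $L'\in\omega(L)$. Therefore $V\not\subset G$. Strong stable spaces are nested, so $G\subsetneq V$, and $G$ is escaping by the minimality of $V$.
\end{proof}

\begin{coro}\label{c.extend}
Every dominated splitting $\cE\oplus\cF$ over $\tL$ extends to $B$. If its index is $i$, there is an $A$-invariant splitting $T_\sigma M=G\oplus H$ such that, for all $L\in\PP E^c_\sigma$,
$$\cE_L=G\quad\text{if }i<s,\qquad\qquad L\subset G\ \text{ and }\ \cE_L=G/L\quad\text{if }i\geq s.$$
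\end{coro}

\begin{proof}
If $i<s$, let $G$ be the strong stable space of Lemma~\ref{l.center} and $H$ the sum of the other Lyapunov spaces. Then $E^c_\sigma\subset H$, and we split $\cN_L=G\oplus(H/L)$. If $i\ge s$, let $H$ be the strong unstable space of the lemma and $G$ the sum of the other Lyapunov spaces. Then $E^c_\sigma\subset G$, and we split $\cN_L=(G/L)\oplus H$.

In both cases the exponents of $G$ are smaller than those of $H$. Passing to a quotient increases neither the norm of a linear map nor that of its inverse. So these splittings are dominated over $\PP E^c_\sigma$, with index $i$. By uniqueness they agree with $\cE\oplus\cF$ over $\tL\cap\PP E^c_\sigma$. By Lemmas~\ref{l.usc} and~\ref{l.dense}, $B$ is the union of $\tL$ and the finitely many sets $\PP E^c_\sigma$, and the corollary follows.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{Generic vector fields}

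By Corollary~\ref{c.extend}, the finest dominated splitting over $\tL$ extends to the finest dominated splitting over $B$. By Proposition~\ref{p.per} it has at least two bundles. Consider the continuous function on $B$
$$f=\log\big|\det\big(h^1_{Ec}\,\psi^1|_{\cN^s}\big)\big|=J+\sum_{\sigma\in S_{Ec}}\log h^1_\sigma .$$
Along a periodic orbit $h_\sigma$ is a coboundary, so $\log h^1_\sigma$ has mean zero there. By Lemma~\ref{l.baire} it has mean zero for every measure in $\cM$. Proposition~\ref{p.per} therefore gives
\begin{equation}\label{e.neg}
\int f\,d\nu<0\qquad\text{for every }\nu\in\cM .
\end{equation}
We show that the same holds for every ergodic measure $\nu$ on $B$.

\medskip
\emph{Measures over a singularity.} Let $\sigma\in C$ and $L\in\PP E^c_\sigma$, and apply Corollary~\ref{c.extend} with $\cE=\cN^s$. If $n_s<s$, then $\sigma\notin S_{Ec}$ by Lemma~\ref{l.center}, and $e^{f(L)}=|\det e^A|_G|$. If $n_s\ge s$, then $\sigma\in S_{Ec}$ by \eqref{e.noesc}, and
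\begin{equation}\label{e.det}
e^{f(L)}=\big|\det\psi^1|_{G/L}\big|\cdot\big\|e^A|_L\big\|=\big|\det e^A|_G\big| .
\end{equation}
In both cases $f$ is constant on $\PP E^c_\sigma$. Lemma~\ref{l.loop}, applied with $V=E^s$, gives a measure of $\cM$ carried by $\tL\cap\PP T_\sigma M\subset\PP E^c_\sigma$. By \eqref{e.neg} the constant is negative.

\medskip
\emph{The other ergodic measures.} Such a measure $\nu$ projects to an ergodic measure $\mu$ on $C$ that gives no weight to the singularities. The orbits $\gamma_n$ of Theorem~\ref{t.closing} lie in $U$ for large $n$. Any limit of the $\nu_{\gamma_n}$ belongs to $\cM$, is carried by $B$, and projects to $\mu$. The projection $B\to C$ is injective over the regular points, so this limit is $\nu$, and \eqref{e.neg} applies.

\medskip
By ergodic decomposition, $\int f\,d\nu<0$ for every invariant probability measure on the compact set $B$. This implies the first inequality in \eqref{e.vol} for all large $T$. Otherwise there would be orbit segments of lengths $T_n\to\infty$ on which it fails. The average of $f$ on these segments would be at least $-O(1/T_n)$, and their empirical measures would accumulate on an invariant measure with $\int f\,d\nu\ge0$. The second inequality is the first one for $-X$. So $X$ is singular volume partial hyperbolic over $B$ and over $\tL$.

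\subsection{An open and dense set}\label{ss.open}

The fields whose singularities in $U$ are hyperbolic form an open and dense subset of $\cU$. On it, consider the dimensions of the spaces $E^{ss}_\sigma$ and $E^{uu}_\sigma$, and the set $I(X)$ of indices of dominated splittings over $\tL(X)$. These are lower semicontinuous, by Lemma~\ref{l.usc} and by the persistence of domination, and they take finitely many values. Hence they are locally constant on an open and dense set $\cU_0\subset\cU$.

Generic fields are dense in $\cU_0$. It is thus enough to show that the conclusion of Theorem~\ref{t.main} holds for all $Y$ near each generic $X\in\cU_0$. If $C_X$ is trivial, then $C_Y$ is its continuation, a single hyperbolic critical element.

Otherwise, since $B$ is upper semicontinuous, the finest dominated splitting over $B(X)$ persists over $B(Y)\supset\tL(Y)$. Its set of indices is $I(X)=I(Y)$, so it is the finest one over $\tL(Y)$, and hence also over $B(Y)$. The sets $S_{Ec}$ and $S_{Fc}$ of $Y$ are the continuations of those of $X$. The bundles and the cocycles $h_\sigma$ vary continuously, so the strict inequalities \eqref{e.vol} remain true on $B(Y)$ with the same $T$. This proves Theorem~\ref{t.main}. \qed

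\begin{rema}
The proof also identifies the reparametrized singularities by their indices. On the open and dense set just obtained, when $C_X$ is not trivial, $\sigma\in S_{Ec}$ exactly when $\dim E^s\le n_s$, and $\sigma\in S_{Fc}$ exactly when $\dim E^u\le n_u$.
\end{rema}

\end{document}
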